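\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\BA}{\textsf{BA}}

\title[Counting spaces $C(K)$: short proofs]{Counting spaces of continuous functions:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46B03, 46E15; Secondary 03E35, 03E75, 54F05}

\begin{document}

\begin{abstract}
Korpalski, Koszmider and Marciszewski counted the isomorphism types of Banach spaces $C(K)$ in two settings. For compacta of an uncountable regular weight $\kappa$ there are $2^\kappa$ types. For separable compact lines of weight $\kappa\le 2^\omega$ there are $2^\kappa$ types if $2^\kappa>2^\omega$, whereas Baumgartner's Axiom leaves a single type in weight $\omega_1$.

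We give simpler proofs of these three theorems. The first one is reduced to a single observation: if $K$ is a scattered compact space with underlying set $\kappa$, then $C(K)$ determines, up to a nonstationary set, which initial segments of $\kappa$ are closed in $K$.
\end{abstract}

\maketitle

\section{Introduction}

When a class of Banach spaces is too large to be classified, one can still ask for the number of its isomorphism types. For the spaces $C(K)$ it is natural to fix the weight of the compact space $K$, since this weight is the density of $C(K)$.

In countable weight there are $\omega_1$ types, by the work of Bessaga and Pe\l czy\'nski \cite{BP60} and Miljutin \cite{Mi66}. In weight $2^\omega$ there are $2^{2^\omega}$ types, already among separable compact lines \cite{Ma08} or among separable scattered compacta \cite{CS+20}. Recently Korpalski, Koszmider and Marciszewski \cite{KKM} settled the problem for all uncountable regular weights.

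\begin{theorem}\label{thm:many}
For every uncountable regular cardinal $\kappa$ there are $2^\kappa$ compact spaces of weight $\kappa$ whose Banach spaces of continuous functions are pairwise nonisomorphic.
\end{theorem}

This is the largest possible number, because every compact space of weight $\kappa$ is homeomorphic to one of the $2^\kappa$ closed subsets of $[0,1]^\kappa$.

The same paper shows that for separable compact lines of weight $\omega_1$ the count is not decided by \textsf{ZFC}. Below, \BA{} stands for Baumgartner's Axiom, recalled in Section \ref{sec:prelim}.

\begin{theorem}\label{thm:lines}
Suppose that $\kappa\le 2^\omega<2^\kappa$. Then the separable compact lines $L$ of weight $\kappa$ give $2^\kappa$ pairwise nonisomorphic spaces $C(L)$.
\end{theorem}

\begin{theorem}[\BA]\label{thm:one}
All spaces $C(L)$, where $L$ is a separable compact line of weight $\omega_1$, are isomorphic.
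\end{theorem}

These are Theorems 1.1--1.3 of \cite{KKM}. The purpose of this note is to prove them more simply, using only the classical facts listed in Section \ref{sec:prelim}. Let us explain what is changed and what is borrowed.

For Theorem \ref{thm:many} we keep the examples of \cite{KKM}, namely ladder system spaces over unions of disjoint stationary sets, and replace the argument that distinguishes them. That argument (Lemmas 3.3--3.5 there) passes to functions vanishing at infinity and bounds the number of measures $T^*\delta_\alpha$ that charge a given point. It then thins out a ladder until the corresponding measures have separated supports, and shows that they converge weak$^*$ to zero. None of these steps is needed. The adjoint of an isomorphism preserves $\ell_1(\alpha)$ for club many $\alpha$, and $\ell_1(\alpha)$ is weak$^*$ closed exactly when no ladder is attached to $\alpha$. Reading a stationary set off a filtration is an old device, familiar from Eklof's $\Gamma$-invariant of abelian groups \cite{EM02}. The point here is to filter the dual space and to test for weak$^*$ closedness.

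Theorem \ref{thm:lines} is derived in \cite{KKM} from a count of homeomorphism types, based on work of van Douwen, together with \cite[Theorem 5.1]{CS+20}. We count the Banach spaces directly, so neither ingredient is used. The underlying idea, that separability leaves only continuum many operators to consider, is not new; cf.\ \cite{Ma08,CS+20}.

For Theorem \ref{thm:one} we follow the plan of \cite{KKM}: split off a metrizable part of the line, apply \BA{} to the rest, and absorb the separable summand. Two things make the proof shorter. First, we remove all second countable open sets at once. The remainder has no isolated points, so the two Cantor--Bendixson reductions of \cite{KKM} disappear, as does the use of Ostaszewski's representation theorem. Second, the averaging operator constructed in \cite[Lemma 5.4]{KKM} is unnecessary, since under \BA{} the remainder contains a Cantor set. This second idea is due to Kucharski \cite[Section 3]{Ku26}, who used it for the topology of pointwise convergence; his argument retains the Cantor--Bendixson reductions.
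\medskip

The note is arranged as follows. Section \ref{sec:prelim} collects the notation and the quoted facts. Theorem \ref{thm:many} is proved in Section \ref{sec:many} and Theorem \ref{thm:lines} in Section \ref{sec:lines}. Section \ref{sec:structure} contains two lemmas on compact lines, from which Theorem \ref{thm:one} is deduced in Section \ref{sec:BA}. The three proofs are independent of each other. Section \ref{sec:remarks} contains some remarks, including one on singular weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{Set theory}
An ordinal is the set of all smaller ordinals. Let $\kappa$ be an uncountable regular cardinal and put $E^\kappa_\omega=\{\alpha<\kappa: cf(\alpha)=\omega\}$. For every $h:\kappa\to\kappa$ the set $\{\alpha<\kappa:h[\alpha]\sub\alpha\}$ is a club in $\kappa$.

\begin{fact}[{\cite[Lemma 8.8]{Je03}}]\label{fact:split}
The set $E^\kappa_\omega$ contains $\kappa$ pairwise disjoint stationary sets.
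\end{fact}

A set $A\sub(0,1)$ is \emph{$\omega_1$-dense} if it has exactly $\omega_1$ points in each nonempty open subinterval of $(0,1)$. The axiom \BA{} says that any two such sets are order isomorphic. It is consistent with \textsf{ZFC} \cite{Ba73}.

\subsection{Spaces of continuous functions}
All topological spaces are Hausdorff and all Banach spaces are real. The symbol $\simeq$ denotes isomorphism of Banach spaces. If $U$ is locally compact, $C_0(U)$ is the space of continuous functions on $U$ vanishing at infinity. We identify $C(K)^*$ with the space of signed Radon measures on $K$.

\begin{fact}[Rudin \cite{Ru57}]\label{fact:rudin}
Every Radon measure on a scattered compact space $K$ is purely atomic. Thus $C(K)^*=\ell_1(K)$.
\end{fact}

For $\mu\in\ell_1(K)$ we write $supp(\mu)$ for the countable set $\{x:\mu(\{x\})\ne0\}$. For $A\sub K$ we put $\ell_1(A)=\{\mu\in\ell_1(K): supp(\mu)\sub A\}$. This is the norm closed span of the Dirac measures $\delta_x$, $x\in A$.

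Let $\Delta\sub I=[0,1]$ be the ternary Cantor set.

\begin{fact}[Miljutin \cite{Mi66}]\label{fact:miljutin}
If $M$ is an uncountable metrizable compact space, then $C(M)\simeq C(\Delta)$.
\end{fact}

\subsection{Compact lines}
A \emph{compact line} is a linearly ordered set which is compact in its order topology. Its closed subsets are again compact lines. A \emph{jump} is a pair of points $a<b$ with no point between them. We use the following standard results; see \cite{LB69}, \cite[3.1.20]{En89} and \cite[Theorem 4.3]{Je03}, respectively.

\begin{fact}\label{fact:top}
\leavevmode
\begin{enumerate}
\item[(a)] A separable linearly ordered space is hereditarily separable and hereditarily Lindel\"of.
\item[(b)] A compact space covered by two second countable subspaces is second countable.
\item[(c)] \textup{(Cantor)} A complete linear order with distinct end points, in which some countable set meets every interval $(p,q)$ with $p<q$, is order isomorphic to $I$.
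\end{enumerate}
\end{fact}

For $A\sub(0,1)$ let $I_A=(I\times\{0\})\cup(A\times\{1\})$, ordered lexicographically, and let $\pi:I_A\to I$ be the projection. Then $I_A$ is a compact line, $\pi$ is continuous, and $(\bQ\cap I)\times\{0\}$ is dense in $I_A$. If $J$ is a nondegenerate interval, open in $I$, then the weight of $\pi^{-1}[J]$ is
\begin{equation}\label{eq:weight}
w(\pi^{-1}[J])=\max(\omega,|A\cap J|).
\end{equation}
Indeed, the open rays determined by the points lying over $(\bQ\cup A)\cap J$ form a subbase. On the other hand, for each $a\in A\cap J$, every base has a member whose largest point is $(a,0)$.

\section{Counting spaces $C(K)$ of regular weight}\label{sec:many}

Throughout this section $\kappa$ is an uncountable regular cardinal. We begin with the invariant.

\begin{lemma}\label{lem:club}
Let $K$ and $L$ be scattered compact spaces, both with underlying set $\kappa$, such that $C(K)\simeq C(L)$. Then for all $\alpha$ in a club subset of $\kappa$, the set $\alpha=[0,\alpha)$ is closed in $K$ if and only if it is closed in $L$.
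\end{lemma}

\begin{proof}
By Fact \ref{fact:rudin}, both $C(K)^*$ and $C(L)^*$ are $\ell_1(\kappa)$, each with its own weak$^*$ topology. For $A\sub\kappa$,
\begin{equation}\label{eq:closed}
A\text{ is closed in }K\iff \ell_1(A)\text{ is weak$^*$ closed in }C(K)^*,
\end{equation}
and likewise for $L$. Indeed, if $A$ is closed, then $\ell_1(A)$ is the annihilator of $\{f\in C(K):f|A=0\}$. Conversely, $A$ is the preimage of $\ell_1(A)$ under the weak$^*$ continuous map $x\mapsto\delta_x$.

Let $V:C(K)^*\to C(L)^*$ be the adjoint of an isomorphism. For each $\xi<\kappa$ choose $h(\xi)<\kappa$ above the countable set $supp(V\delta_\xi)\cup supp(V^{-1}\delta_\xi)$. For the club many $\alpha$ with $h[\alpha]\sub\alpha$, both $V$ and $V^{-1}$ map $\ell_1(\alpha)$ into itself, so $V[\ell_1(\alpha)]=\ell_1(\alpha)$. Since $V$ is a weak$^*$ homeomorphism, \eqref{eq:closed} completes the proof.
\end{proof}

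The invariant is realized by the well-known ladder system spaces (cf.\ \cite{Po79}). It is convenient to use the ordinal $0$ as the point at infinity.

\begin{definition}\label{def:ladder}
For each $\beta\in E^\kappa_\omega$ fix a set $\Lambda_\beta$ of successor ordinals, of order type $\omega$ and with supremum $\beta$. Given $S\sub E^\kappa_\omega$, topologize $X_S=\kappa\sm\{0\}$ as follows. Points outside $S$ are isolated. A basic neighborhood of $\beta\in S$ consists of $\beta$ and a cofinite subset of $\Lambda_\beta$. Let $K_S=X_S\cup\{0\}$ be the one-point compactification of $X_S$.
\end{definition}

Distinct sets $\Lambda_\beta$ have finite intersections, so $X_S$ is Hausdorff. It is locally compact and scattered, has $\kappa$ isolated points, and has a base of $\kappa$ compact open sets. Hence $K_S$ is a scattered compact space of weight $\kappa$.

\begin{proof}[Proof of Theorem \ref{thm:many}]
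Let $S\sub E^\kappa_\omega$ and $0<\alpha<\kappa$. A point $\beta\ge\alpha$ lies in the closure of $[0,\alpha)$ in $K_S$ exactly when $\beta\in S$ and $\Lambda_\beta\cap\alpha$ is infinite, that is, when $\beta=\alpha\in S$. Thus
\[
[0,\alpha)\text{ is closed in }K_S\iff\alpha\notin S.
\]
By Lemma \ref{lem:club}, $C(K_R)\simeq C(K_S)$ implies that $R\triangle S$ is nonstationary.

By Fact \ref{fact:split}, take disjoint stationary sets $S_\xi\sub E^\kappa_\omega$, $\xi<\kappa$. The $2^\kappa$ unions $S=\bigcup_{\xi\in Z}S_\xi$, for $Z\sub\kappa$, have pairwise stationary symmetric differences. So the corresponding spaces $C(K_S)$ are pairwise nonisomorphic.
\end{proof}

\section{Counting spaces $C(I_A)$ when $2^\kappa>2^\omega$}\label{sec:lines}

Let $\mathcal D$ be the family of dense subsets of $(0,1)$ which consist of irrational numbers.

\begin{lemma}\label{lem:few}
For every $A\in\mathcal D$ there are at most $2^\omega$ sets $B\in\mathcal D$ such that $C(I_B)\simeq C(I_A)$.
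\end{lemma}

\begin{proof}
We first check the known estimate $|C(I_A)^*|\le2^\omega$. For $t\in I$ put $P_t=\{x\in I_A:x\le(t,0)\}$. The functions $1_{P_t}$, $t\in A\cup\{1\}$, are continuous and span a unital algebra which separates points. By the Stone--Weierstrass theorem, a positive measure $\mu$ is therefore determined by the nondecreasing function $t\mapsto\mu(P_t)$ on $I$. There are only $2^\omega$ such functions, and every signed measure is a difference of two positive ones.

Put $Q=\bQ\cap(0,1)$, and for $B\in\mathcal D$ let
\[
Y_B=\{(g(q,0))_{q\in Q}: g\in C(I_B)\}\sub\bR^Q.
\]
For an irrational $t\in(0,1)$ we have $1_{Q\cap(0,t)}\in Y_B$ if and only if $t\in B$. Indeed, if $t\in B$, we take the characteristic function of $\{x:x\le(t,0)\}$. If $t\notin B$, then for every $g\in C(I_B)$ the values $g(q,0)$ tend to $g(t,0)$ as $q\to t$ from either side. Hence $Y_B$ determines $B$.

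Now, if $T:C(I_A)\to C(I_B)$ is an isomorphism and $\mu_q=T^*\delta_{(q,0)}$, then
\[
Y_B=\{(\mu_q(f))_{q\in Q}:f\in C(I_A)\}.
\]
So $B$ is determined by the sequence $(\mu_q)_{q\in Q}$ in $C(I_A)^*$, and there are at most $(2^\omega)^\omega=2^\omega$ such sequences.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lines}]
Fix disjoint sets $A_0,A_1\in\mathcal D$ of cardinality $\kappa$. Each of the $2^\kappa$ sets $A=A_0\cup Z$, $Z\sub A_1$, belongs to $\mathcal D$, and by \eqref{eq:weight} it gives a separable compact line $I_A$ of weight $\kappa$. By Lemma \ref{lem:few}, at most $2^\omega$ of these sets give the same isomorphism type of $C(I_A)$. As $2^\omega<2^\kappa$, there are $2^\kappa$ types.
\end{proof}

\section{Splitting a separable compact line}\label{sec:structure}

Both lemmas of this section hold in \textsf{ZFC}. The first is well known (see \cite{HL74} and \cite[Lemma 4.3]{Ma08}); we include the usual proof by interpolation.

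\begin{lemma}\label{lem:extension}
If $F$ is a nonempty closed subset of a compact line $L$, then $C(L)\simeq C(F)\oplus C_0(L\sm F)$.
\end{lemma}

\begin{proof}
The kernel of the restriction map $C(L)\to C(F)$ is $C_0(L\sm F)$, so it suffices to find a bounded linear extension operator $E:C(F)\to C(L)$. For every jump $a<b$ of $F$ fix a continuous function $u$ from the interval $[a,b]$ of $L$ into $I$, with $u(a)=0$ and $u(b)=1$. Given $f\in C(F)$, let $Ef$ be equal to $f$ on $F$, to $(1-u)f(a)+uf(b)$ on each such $[a,b]$, to $f(\min F)$ below $F$, and to $f(\max F)$ above $F$. Then $E$ is linear and preserves the supremum norm.

We check that $Ef$ is continuous from the right at each $x\in L$; the other side is symmetric. If $x$ is not in the closure of $\{y\in F:y>x\}$, then immediately to the right of $x$ the function $Ef$ is given by a single continuous formula. Otherwise $x\in F$, and there are points $y>x$ of $F$ arbitrarily close to $x$. For such $y$, the values of $Ef$ on $[x,y]$ lie in the convex hull of $f[F\cap[x,y]]$, which shrinks to $f(x)$ as $y$ approaches $x$.
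\end{proof}

\begin{lemma}\label{lem:kernel}
Every separable compact line $L$ of weight $\omega_1$ has a closed subset $F$ such that $L\sm F$ is second countable and $F$ is order isomorphic to $I_A$ for some $\omega_1$-dense set $A$.
\end{lemma}

\begin{proof}
Let $U$ be the union of all second countable open subsets of $L$, and put $F=L\sm U$. By Fact \ref{fact:top}(a), $U$ is second countable and $F$ is separable. In particular, $F\ne\emptyset$.

Every nonempty open subset of $F$ has weight $\omega_1$. Otherwise some $x\in F$ has a compact neighborhood $N$ in $L$ with $N\cap F$ second countable. Then $N=(N\cap F)\cup(N\cap U)$ is second countable by Fact \ref{fact:top}(b), so $x\in U$, a contradiction.

It follows that $F$ has no isolated points. So the jumps of $F$ are pairwise disjoint and do not contain its end points. Identify the two points of each jump. The resulting order is complete, has distinct end points and has no jumps. Thus every interval $(p,q)$ in it, with $p<q$, pulls back to a nonempty open subset of $F$, and so meets the image of a fixed countable dense subset of $F$. By Fact \ref{fact:top}(c) this order is $I$. Hence $F$ is order isomorphic to $I_A$, where $A\sub(0,1)$ is the set of collapsed jumps. By the previous paragraph and \eqref{eq:weight}, $A$ is $\omega_1$-dense.
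\end{proof}

\section{Counting spaces $C(L)$ under Baumgartner's Axiom}\label{sec:BA}

\begin{proof}[Proof of Theorem \ref{thm:one}]
Fix an $\omega_1$-dense set $B$ disjoint from the Cantor set $\Delta$; it suffices to pick $\omega_1$ points outside $\Delta$ in each rational subinterval of $(0,1)$. The projection $\pi$ is one-to-one on the compact set $\pi^{-1}[\Delta]\sub I_B$, so this set is homeomorphic to $\Delta$. By Lemma \ref{lem:extension},
\[
C(I_B)\simeq Y\oplus C(\Delta)
\]
for some Banach space $Y$.

Let $L$ be any separable compact line of weight $\omega_1$. We show that $C(L)\simeq C(I_B)$. Take $F$ and $A$ from Lemma \ref{lem:kernel} and put $U=L\sm F$. By \BA{} there is an order isomorphism of $A$ onto $B$. Since these sets are dense, it extends to an order automorphism $\varphi$ of $I$. The map $(t,i)\mapsto(\varphi(t),i)$ is an order isomorphism of $I_A$ onto $I_B$, so $F$ is homeomorphic to $I_B$.

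The one-point compactification $U\cup\{\infty\}$ is metrizable, because $U$ is second countable. Applying Fact \ref{fact:miljutin} to the disjoint unions of $\Delta$ with a point and with $U\cup\{\infty\}$, we get
\[
C(\Delta)\oplus C_0(U)\simeq C(\Delta)\oplus\bR\oplus C_0(U)\simeq C(\Delta)\oplus C(U\cup\{\infty\})\simeq C(\Delta).
\]
Therefore, by Lemma \ref{lem:extension},
\begin{align*}
C(L)\simeq C(I_B)\oplus C_0(U)&\simeq Y\oplus C(\Delta)\oplus C_0(U)\\
&\simeq Y\oplus C(\Delta)\simeq C(I_B).\qedhere
\end{align*}
\end{proof}

\section{Final remarks}\label{sec:remarks}

\subsection{The auxiliary results of \cite{KKM}}
Some lemmas that we have bypassed say more than the three theorems require. Lemma 3.5 of \cite{KKM} excludes operators with dense range between suitable ladder system function spaces. Lemma 5.4 there gives $C(L)\simeq C(L)\oplus C(M)$, in \textsf{ZFC}, for all uncountable separable compact lines $L$ and all metrizable compacta $M$. We do not reprove these statements.

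\subsection{Singular weights}
Question 9.1 of \cite{KKM} asks whether Theorem \ref{thm:many} holds for singular $\kappa$. We do not answer it in general, but the argument of Section \ref{sec:many} covers the following case.

\begin{proposition}
Suppose that $2^\kappa=2^\lambda$ for some uncountable regular $\lambda<\kappa$. Then the conclusion of Theorem \ref{thm:many} holds for $\kappa$.
\end{proposition}

\begin{proof}
For $S\sub E^\lambda_\omega$, add the ordinals of $[\lambda,\kappa)$ as isolated points to the space $X_S$ built on $\lambda$. Let $K'_S$ be the one-point compactification, with $0$ at infinity. It is scattered and has weight $\kappa$.

Let $V:C(K'_R)^*\to C(K'_S)^*$ be the adjoint of an isomorphism. Closing $\lambda$ under the map $\xi\mapsto supp(V\delta_\xi)\cup supp(V^{-1}\delta_\xi)$, we obtain a set $A\supseteq\lambda$ of cardinality $\lambda$. Write $A$ as a continuous increasing union of sets $A_\alpha$, $\alpha<\lambda$, of cardinality less than $\lambda$. For club many $\alpha>0$ the set $A_\alpha$ is closed under the same map and $A_\alpha\cap\lambda=\alpha$. For these $\alpha$ we have $V[\ell_1(A_\alpha)]=\ell_1(A_\alpha)$. Moreover, $A_\alpha$ is closed in $K'_S$ if and only if $\alpha\notin S$, and likewise for $R$. By \eqref{eq:closed}, $R\triangle S$ is nonstationary in $\lambda$. Fact \ref{fact:split} now gives $2^\lambda=2^\kappa$ isomorphism types as before.
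\end{proof}

\end{document}
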